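\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\md}{mod}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
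\newcommand{\p}{\mathfrak p}
\newcommand{\pu}{\mathfrak p_u}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\wP}{\widehat P}
\newcommand{\wT}{\widehat T}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[A McKay correspondence for parabolic orbits]{A McKay correspondence for the orbits\\ of parabolic subgroups on their nilradicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a parabolic subgroup of a complex simple group $G$, with nilradical $\pu$. When $\pu$ has nilpotency class at most four, we show that the $P$-orbits in $\pu$ and in $\pu^*$ correspond to the solutions of the braid relation in one semisimple conjugacy class of $G$. We deduce a parametrization of these orbits in terms of roots, uniform in all types, together with the dimensions, the reductive stabilizers and the closure order of the orbits in $\pu^*$. When the class is five, we prove that the modality of $P$ is the rank of a periodic grading of order six.
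\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple algebraic group over $\C$, with a maximal torus $T$ and a Borel subgroup $B\supset T$. Let $P=LP_u$ be a standard parabolic subgroup. It acts on the Lie algebra $\pu$ of its unipotent radical and on the dual module $\pu^*=\g/\p$. The orbits in the latter are the same as the $G$-orbits in the tangent bundle of $G/P$. We denote by $\ell(P)$ the nilpotency class of $\pu$.

For abelian ideals there is a satisfactory theory of such actions. Richardson, R\"ohrle and Steinberg \cite{RRS} classified the $P$-orbits in an abelian nilradical. Panyushev \cite{Pa} classified the $B$-orbits in an arbitrary abelian ideal of $\mathfrak b$, and Gandini, Maffei, M\"oseneder Frajria and Papi \cite{GMMP} determined their dimensions and their closure order by means of the affine Weyl group. All these results are uniform in the type of $G$.

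Much less is known beyond the abelian case. Following work of Kashin \cite{Kas} and of Popov and R\"ohrle \cite{PR}, the parabolic subgroups with finitely many orbits in $\pu$ were classified by Hille and R\"ohrle \cite{HR} for the classical groups, and by J\"urgens and R\"ohrle \cite{JR} for the exceptional groups. The answer is almost independent of $G$: the number of orbits is finite if $\ell(P)\leq4$, and otherwise it is infinite, with a short list of exceptions of class five in types $D_n$, $E_6$ and $E_7$. The proof, however, uses quasi-hereditary algebras for the classical groups and a computer for the exceptional ones. For $\mathrm{GL}_n$ it leads to a description of the orbits and of their closures \cite{HR,BHRZ}. For general $G$ we know of no explanation of the number four, and of no uniform description of the orbits.

In this paper we provide both. The explanation is Coxeter's theorem that the quotient of the braid group
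$$
\Gamma_t=\langle\sigma_1,\sigma_2\mid \sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2,\ \sigma_1^t=1\rangle
$$
is finite exactly when $t\leq5$. Let $\theta\in\ft$ be the element on which the simple roots of $L$ vanish and the other simple roots take the value $1$.

\begin{thmA}[see Corollary \ref{cor:braid} and Proposition \ref{prop:levi}]
Let $2\leq t\leq5$, suppose that $\ell(P)<t$, and let $\mathcal C\simeq G/L$ be the conjugacy class of $\exp(2\pi i\theta/t)$. There is a natural bijection
$$
P\backslash\pu^*\ \longleftrightarrow\ \{(g,h)\in\mathcal C\times\mathcal C \mid ghg=hgh\}\big/\,G .
$$
If the orbit of $\xi$ corresponds to $(g,h)$, then the centralizer $Z_G(g,h)$ is isomorphic to a Levi subgroup of the stabilizer $P_\xi$.
\end{thmA}

The right hand side is finite because $\Gamma_t$ is. By Pyasetskii duality \cite{Py} it also parametrizes the orbits in $\pu$.

The correspondence yields a description of the orbits in terms of roots. Let $\Phi(\p)$ and $\Phi(\pu)$ be the sets of roots of $\p$ and of $\pu$, and let $W_L$ be the Weyl group of $L$. A \emph{flat} is a nonempty intersection $A\subset\ft$ of affine hyperplanes $\{\alpha=1\}$ with $\alpha\in\Phi(\pu)$; the case $A=\ft$ is allowed. Put
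$$
\Psi(A)=\{\alpha\in\Phi(\pu)\mid \alpha|_A=1\},\qquad
\Phi_0(A)=\{\alpha\in\Phi(\p)\mid\alpha|_A=0\}.
$$
We say that $A$ is \emph{residual} if
\begin{equation}\label{eq:residual}
|\Psi(A)|=|\Phi_0(A)|+\codim A .
\end{equation}
Let $e_A\in\pu$ and $\xi_A\in\g/\p$ be general elements of $\bigoplus_{\alpha\in\Psi(A)}\g_\alpha$ and of $\bigoplus_{\alpha\in\Psi(A)}\g_{-\alpha}$ respectively. Let $\lambda_A$ be the orthogonal projection of $6\theta/t$ to $A$, and set
$$
d(A)=\big|\{\alpha\in\Phi(\pu)\mid\alpha(\lambda_A)>1\}\big|-\big|\{\alpha\in\Phi(\p)\mid\alpha(\lambda_A)<0\}\big| .
$$

\begin{thmB}[see Theorems \ref{thm:param} and \ref{thm:order}]
Keep the assumptions of Theorem A.
\begin{enumerate}[\indent i)]
\item The maps $A\mapsto Pe_A$ and $A\mapsto P\xi_A$ are bijections from the $W_L$-classes of residual flats to the $P$-orbits in $\pu$ and in $\pu^*$.
\item The orbit $P\xi_A$ has codimension $d(A)$.
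\item For $A$ residual there is, up to a scalar, a unique nonzero $W_L$-invariant polynomial $f_A$ on $\ft$ of degree at most $d(A)$ which vanishes on every residual flat $A'\notin W_LA$ with $d(A')\leq d(A)$. For any residual flat $A'$,
$$
\xi_{A'}\in\overline{P\xi_A}\quad\text{if and only if}\quad f_A|_{A'}\neq0 .
$$
\end{enumerate}
\end{thmB}

Part i) is a parabolic counterpart of the Bala--Carter theorem \cite{BC}. The word ``residual'' is borrowed from Heckman and Opdam \cite{HO}, whose residual subspaces are defined by the same count over all roots. For $\mathrm{GL}_n$, condition \eqref{eq:residual} involves quadratic forms of the kind used in \cite{GHR}.

The method also reaches the first case where infinite families occur. Recall that the \emph{modality} $\md(P:\pu)$ is the largest number of parameters of a family of orbits. Write $\g=\bigoplus_i\g(i)$ for the grading defined by $\theta$.

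\begin{thmC}[see Theorem \ref{thm:five}]
If $\ell(P)=5$, then
$$
\md(P:\pu)=\dim\,\big(\g(1)\oplus\g(-5)\big)/\!\!/L .
$$
\end{thmC}

The right hand side is the rank, in the sense of Vinberg \cite{Vi}, of the grading of $\g$ obtained by reducing degrees modulo $6$. Thus the exceptions found in \cite{HR,JR} are precisely the cases where this rank is zero. For the maximal parabolic subgroup of $E_8$ with Levi factor of type $A_4+A_3$, the modality is $4$. For $\mathrm{GL}_n$ with six blocks, where the action was known to be tame (see \cite{BH}), it is the size of the smallest block.

Our starting point is elementary. The local ring $\C[[\tau^2,\tau^3]]$ of a cusp differs from its normalization only in degree one. Consequently, a tangent vector to $G/P$ up to the action of $G$ is the same thing as a $G$-bundle on the punctured formal plane with a reduction to $P$ along the curve $a^3=b^2$. For $t\leq5$ this curve is the discriminant of $\Gamma_t$, acting on $\C^2$ as a reflection group. Pulling back to $\C^2$ absorbs the reduction and leaves a $\Gamma_t$-equivariant bundle, that is, a homomorphism $\Gamma_t\to G$. For $t=6$ the plane is replaced by a cone over an elliptic curve.

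Several known ideas enter here. The passage between parabolic and equivariant bundles is due to Seshadri; see \cite{BS} for principal bundles. The classification of reflexive modules on a quotient singularity by representations is due to Herzog and Auslander \cite{He,Au}, and for $\mathrm{GL}_n$ our Theorem \ref{thm:mckay} is a form of its extension to orders on surfaces \cite{Ar,CI}. The triples $(2,3,t)$ appear in a closely related problem of type $A$, that of the invariant subspaces of a nilpotent operator, which Kussin, Lenzing and Meltzer \cite{KLM} connected to weighted projective lines. Part iii) of Theorem B applies the methods of \cite{FR,FP}; what we prove is that their hypotheses hold for every orbit.

Section \ref{sec:prelim} contains preliminaries. In Section \ref{sec:mckay} we establish the correspondence for an arbitrary reflection group of rank two. In Section \ref{sec:dim} we attach a grading to each orbit, and obtain the parametrization and the dimension formula. Section \ref{sec:order} describes the closure order, and Section \ref{sec:five} treats the parabolic subgroups of class five.

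\section{Notation and preliminaries}\label{sec:prelim}

We have $\p=\bigoplus_{i\geq0}\g(i)$, and $\ell(P)$ is the largest $i$ with $\g(i)\neq0$. We fix an invariant form $(\,,)$ on $\g$ which is rational and positive definite on the cocharacters of $T$. We set $N=\g/\p=\pu^*$, and we represent elements of $N$ by elements of $\bigoplus_{i<0}\g(i)$. When a second rational element of $\ft$ has been chosen, its eigenspaces are denoted by subscripts, as in $\p_j$ and $N_j$.

The orbits depend only on the adjoint group, so we are free to change the centre of $G$. In Sections \ref{sec:mckay} and \ref{sec:dim} we replace $G$ by $(G\times T)/Z(G)$. This group has the same simply connected derived subgroup, and $\theta$ lifts to a cocharacter of it, which we again call $\theta$. For $t>\ell(P)$ we put
$$
\zeta=e^{2\pi i/t},\qquad s=\theta(\zeta).
$$
By Steinberg's connectedness theorem, $Z_G(s)=L$. The element $s$ differs from the one in Theorem A by a central factor, which has no effect on the braid relation.

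We will use two standard facts about a connected group $H$ acting linearly on a space $M$.

\begin{lemma}\label{lem:standard}
\begin{enumerate}[\indent i)]
\item We have $\md(H:M)=\md(H:M^*)$. If this number is zero, then $M$ and $M^*$ have the same finite number of orbits.
\item If $T'\subset H$ is a torus, then every $H$-orbit meets $M^{T'}$ in finitely many $Z_H(T')$-orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
The union of the conormal bundles of the orbits is the same subvariety of $M\times M^*$ for the two actions. Its dimension is $\dim M+\md(H:M)$, and in the finite case its components correspond to the orbits \cite{Py}. This proves i). Part ii) follows from the equality $\mathfrak hv\cap M^{T'}=\mathfrak h^{T'}v$ for $v\in M^{T'}$.
\end{proof}

\subsection{Bundles on the formal plane}
Let $\Omega\supset\C$ be an algebraically closed field and let $R=\Omega[[a,b]]$, with maximal ideal $\mathfrak m$. For a prime $\mathfrak q$ of height one, $\widehat R_{\mathfrak q}$ denotes the completion of $R_{\mathfrak q}$.

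\begin{lemma}\label{lem:glue}
Let $0\neq f\in\mathfrak m$ and let $\cE$ be a $G$-torsor on $\Spec R[1/f]$. For each prime $\mathfrak q\ni f$ of height one, let $e_{\mathfrak q}$ be a section of $\cE$ over the fraction field of $\widehat R_{\mathfrak q}$. Then $\cE$ has a global section which differs from each $e_{\mathfrak q}$ by an element of $G(\widehat R_{\mathfrak q})$. It is unique up to $G(R)$.
\end{lemma}

\begin{proof}
By formal gluing \cite{BL}, the sections $e_{\mathfrak q}$ extend $\cE$ to the Dedekind scheme $\Spec R\smallsetminus\{\mathfrak m\}$, and we are looking for a section of this extension. A torsor under a reductive group on the punctured spectrum of a two-dimensional regular local ring extends over the closed point \cite[Th\'eor\`eme 6.13]{CS}. It is then trivial by Hensel's lemma. Uniqueness holds because $G$ is affine and $R$ is normal.
\end{proof}

\begin{lemma}\label{lem:linear}
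Let $\Gamma$ be a finite group or $\C^\times$, acting on $R=\C[[a,b]]$ by linear substitutions. Let $c\colon\Gamma\to G(R)$ be a cocycle which is algebraic modulo every power of $\mathfrak m$. Then $c$ is cohomologous to a homomorphism $\Gamma\to G$.
\end{lemma}

\begin{proof}
If $c$ is constant modulo $\mathfrak m^n$, the obstruction to making it constant modulo $\mathfrak m^{n+1}$ by an element congruent to $1$ modulo $\mathfrak m^n$ lies in $H^1(\Gamma,\g\otimes\mathfrak m^n/\mathfrak m^{n+1})$. This group vanishes, and the successive corrections converge.
\end{proof}

Let $R$ map to $\Omega[[\tau]]$ by $a\mapsto\tau^2$, $b\mapsto\tau^3$. Then $G(R)$ acts on the set $(G/P)(\Omega[[\tau]])$ of arcs in $G/P$.

\begin{lemma}\label{lem:cusp}
Sending an arc to its tangent vector at $\tau=0$ gives a bijection between the $G(R)$-orbits of arcs and the $P(\Omega)$-orbits in $N\otimes\Omega$.
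\end{lemma}

\begin{proof}
As $G$ is smooth, $G(R)$ maps onto $G(\Omega[[\tau^2,\tau^3]])$. The latter is the semidirect product of $G(\Omega)$ and the group $G^{(2)}$ of the elements of $G(\Omega[[\tau]])$ congruent to $1$ modulo $\tau^2$. If two arcs $gP$ and $g'P$ agree modulo $\tau^2$, we can multiply $g'$ by an element of $P(\Omega[[\tau]])$ so that $g'g^{-1}\in G^{(2)}$. Hence the $G^{(2)}$-orbits of arcs are the points of the tangent bundle $G\times_PN$.
\end{proof}

\subsection{A local computation}
Let $O\subset O'$ be discrete valuation rings containing $\C$, with ramification index $t>\ell(P)$. Let $z$ be a uniformizer of $O'$. Suppose that $\sigma$ is an $O$-automorphism of $O'$ which is trivial on the residue field and satisfies $\sigma(z)=\zeta^{-1}z$. Let $K$ be the fraction field of $O$. A bar denotes reduction to the residue field.

\begin{lemma}\label{lem:local}
\begin{enumerate}[\indent i)]
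\item For $y\in\g\otimes K$, we have $\Ad\theta(z)y\in\g\otimes O'$ if and only if $y\in\g\otimes O$ and $\bar y\in\p$. If moreover $\bar y\in\pu$, then $z^{-1}\Ad\theta(z)y$ lies in $\g\otimes O'$, and its reduction lies in $\g(1)\oplus\g(1-t)$.
\item If $g\in G(O)$ and $\bar g\in P$, then $\theta(z)g\theta(z)^{-1}\in G(O')$. If $Z_G(s)=L$, the converse holds for all $g\in G(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The component of $y$ in $\g(i)$ has $z$-adic valuation divisible by $t$, and $\Ad\theta(z)$ multiplies it by $z^i$, where $|i|<t$. All the claims follow.

ii) An element $g\in G(O)$ with $\bar g\in P$ is an $O$-point of the big cell $P_u^-LP_u$. Write $g=\exp(y^-)\,l\exp(y^+)$ and apply i) to $y^\pm$. Conversely, let $h=\theta(z)g\theta(z)^{-1}\in G(O')$ with $g\in G(K)$. Then $\sigma(h)=s^{-1}hs$, so $\bar h\in Z_G(s)=L$. Thus $h$ is an $O'$-point of the big cell, and $g=\exp(y^-)\,l\exp(y^+)$ with $l\in L(K)\cap L(O')=L(O)$. We apply i) again.
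\end{proof}

\section{Reflection groups of rank two and arcs in flag varieties}\label{sec:mckay}

Let $V$ be a plane and let $\Gamma\subset\mathrm{GL}(V)$ be a nontrivial finite group generated by complex reflections. Let $S$ be the ring of formal power series on $V$. By the Shephard--Todd theorem, $R=S^\Gamma$ is a power series ring $\C[[a,b]]$ on two homogeneous invariants.

Choose representatives $H_1,\dots,H_r$ of the $\Gamma$-orbits of reflecting lines, with linear equations $z_i$. The pointwise stabilizer of $H_i$ is cyclic, of order $t_i$ say, and we let $\sigma_i$ be its generator of determinant $\zeta_i=e^{2\pi\sqrt{-1}/t_i}$. Thus $\sigma_i(z_i)=\zeta_i^{-1}z_i$. Let $\Delta_i$ generate the prime $(z_i)\cap R$ and let $\Delta=\prod\Delta_i$. The group $\Gamma$ acts freely away from the reflecting lines, so $S[1/\Delta]$ is a Galois extension of $R[1/\Delta]$. Put
$$
O_i=\widehat R_{(\Delta_i)}\ \subset\ O_i'=\widehat S_{(z_i)},
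$$
and let $\Bbbk_i$ be the residue field of $O_i$. This extension has ramification index $t_i$, and its Galois group is the stabilizer $D_i$ of $H_i$.

Let $P_1,\dots,P_r$ be standard parabolic subgroups with $\ell(P_i)<t_i$. Let $\theta_i$ be the associated cocharacters, and put $s_i=\theta_i(\zeta_i)$. We say that a homomorphism $\rho\colon\Gamma\to G$ is \emph{admissible} if $\rho(\sigma_i)$ is conjugate to $s_i$ for all $i$.

\begin{definition}\label{def:frame}
Let $p=(p_i)\in\prod_i(G/P_i)(\Bbbk_i)$, and choose $g_i\in G(O_i)$ with $p_i=\bar g_iP_i$. Let $\rho\colon\Gamma\to G$ be a homomorphism. A \emph{frame} for $(p,\rho)$ is an element $F\in G(S[1/\Delta])$ such that
$$
\gamma(F)=F\rho(\gamma)\quad\text{for all }\gamma\in\Gamma,\qquad
F\in g_i\,\theta_i(z_i)^{-1}G(O_i')\quad\text{for all }i.
$$
\end{definition}

The elements $g_i$ exist because $G\to G/P_i$ is locally trivial and $G$ is smooth. By Lemma \ref{lem:local} ii), the coset $g_i\theta_i(z_i)^{-1}G(O_i')$ depends only on $p_i$.

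\begin{theorem}\label{thm:mckay}
The existence of a frame for $(p,\rho)$ defines a bijection between the $G(R)$-orbits in $\prod_i(G/P_i)(\Bbbk_i)$ and the conjugacy classes of admissible homomorphisms $\Gamma\to G$. In particular, the number of these orbits is finite.
\end{theorem}

\begin{proof}
If $F$ is a frame for $(p,\rho)$, and if $k\in G(R)$ and $c\in G$, then $kFc$ is a frame for $(kp,c^{-1}\rho c)$. So the relation is well defined on classes, and we must show that each side determines the other.

\smallskip
\textit{From $p$ to $\rho$.} The group $D_i$ multiplies $z_i$ by constants, so it preserves the coset $g_i\theta_i(z_i)^{-1}G(O'_i)$. Translating by $\Gamma$ we get a $\Gamma$-stable system of cosets, one for each reflecting line. By Lemma \ref{lem:glue}, applied to the trivial torsor over $S[1/\Delta]$, some $F\in G(S[1/\Delta])$ lies in all of them, and $F$ is unique up to right multiplication by $G(S)$. Hence $\gamma\mapsto F^{-1}\gamma(F)$ is a cocycle with values in $G(S)$. By Lemma \ref{lem:linear} we can choose $F$ so that this cocycle is a homomorphism $\rho$.

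Writing $F=g_i\theta_i(z_i)^{-1}h_i$, we find $\rho(\sigma_i)=h_i^{-1}s_i\,\sigma_i(h_i)$. Reducing modulo $z_i$ shows that $\rho(\sigma_i)$ is conjugate to $s_i$ over an extension of $\C$, hence over $\C$. So $\rho$ is admissible. A frame for $(p,\rho')$ has the form $Fh$ with $h\in G(S)$, and then $\rho'=h(0)^{-1}\rho\,h(0)$.

\smallskip
\textit{From $\rho$ to $p$.} Let $\rho$ be admissible. By Galois descent, the solutions of the equations $\gamma(F)=F\rho(\gamma)$ are the sections of a left $G$-torsor on $\Spec R[1/\Delta]$. A section over the fraction field of $O_i$ is a solution over the fraction field of $O'_i$ of the equations with $\gamma\in D_i$. We construct one, omitting the index $i$. Up to a constant factor on the right, we may assume that $\rho(\sigma)=s$.

Let $w$ be a nonzero $\sigma$-invariant linear form on $V$. The group $D$ acts on $z$ and $w$ through characters $\chi$ and $\psi$, and $\ker\psi=\langle\sigma\rangle$. In particular $D$ is abelian, so $\rho(D)\subset Z_G(s)=L$. As $\theta$ is central in $L$, the map $\gamma\mapsto\theta(\chi(\gamma))\rho(\gamma)$ is a homomorphism $D\to L$. It is trivial on $\sigma$, so it factors through the cyclic group $\psi(D)$. Since $L$ is connected, it equals $\mu\circ\psi$ for a cocharacter $\mu$ of $L$. Then $\theta(z)^{-1}\mu(w)$ is a local solution, and it belongs to $\theta(z)^{-1}G(O')$ because $w$ is a unit of $O'$.

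Lemma \ref{lem:glue} now provides a global solution $F$ lying in $G(O_i)\theta_i(z_i)^{-1}G(O'_i)$ for every $i$. It is a frame for $(p,\rho)$, for some $p$. Let $F'$ be a frame for $(p',\rho)$. Then $k=F'F^{-1}$ is $\Gamma$-invariant, so it lies in $G(R[1/\Delta])$. By Lemma \ref{lem:local} ii), applied to $g_i'^{-1}kg_i$, we have $k\in G(O_i)$ and $\bar kp_i=p'_i$ for all $i$. Therefore $k\in G(R)$ and $p'=kp$.

\smallskip
Finally, a finite group has finitely many conjugacy classes of homomorphisms to $G$, since $H^1(\Gamma,\g)=0$.
\end{proof}

We apply the theorem to the groups generated by two reflections with a braid relation. Their presentations are due to Coxeter \cite{Co}, and their discriminants are those of the corresponding dihedral groups \cite{OS}.

For $t=2,3,4,5$, the group $\Gamma_t$ is the reflection group $\mathfrak S_3$, $G_4$, $G_8$, $G_{16}$, and its two generators are conjugate reflections of determinant $e^{2\pi i/t}$. Put $m=2t/(6-t)$. The basic invariants $a,b$ have degrees $2m$ and $3m$, the $6m/t$ reflecting lines form a single orbit, and we may take
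$$
\Delta=a^3-b^2 .
$$
The residue field at $\Delta$ is $\C((\tau))$, where $\tau=b/a$. Since $G/P$ is complete, its points over this field are the arcs. Thus Theorem \ref{thm:mckay} and Lemma \ref{lem:cusp} give the following.

\begin{corollary}\label{cor:braid}
Let $2\leq t\leq5$ and $\ell(P)<t$. The $P$-orbits in $N$ are in bijection with the conjugacy classes of homomorphisms $\rho\colon\Gamma_t\to G$ such that $\rho(\sigma_1)$ is conjugate to $s$. In particular, $P$ has finitely many orbits in $N$ and in $\pu$.
\end{corollary}

As $s^t=1$, such a homomorphism is the same as a pair of conjugates of $s$ satisfying the braid relation.

\begin{proposition}\label{prop:levi}
In the situation of Corollary \ref{cor:braid}, let $F$ be a frame for $(p,\rho)$, where $p(0)=P$ and $p$ has tangent vector $\xi\in N$. Then $h\mapsto(FhF^{-1})(0)$ is an isomorphism from $Z_G(\rho)$ to a Levi subgroup of $P_\xi$.
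\end{proposition}

\begin{proof}
Let $\mathbf H$ be the group of the $h\in G(S)$ such that $\gamma(h)=\rho(\gamma)^{-1}h\rho(\gamma)$ for all $\gamma$. By the proof of Theorem \ref{thm:mckay}, the frames for $(p,\rho)$ are the elements $Fh$ with $h\in\mathbf H$. They are also the elements $kF$ with $k\in G(R)$ and $kp=p$. So $h\mapsto k=FhF^{-1}$ identifies $\mathbf H$ with the stabilizer of $p$. By the proof of Lemma \ref{lem:cusp}, evaluation at the origin maps this stabilizer onto $P_\xi$.

The group $\mathbf H$ is the semidirect product of the reductive group $Z_G(\rho)$ and the normal subgroup $\mathbf H^+$ defined by $h(0)=1$. A regular class function on $G$ takes the same value on $h$ and $k$, hence on $h(0)$ and $k(0)$. It follows that the image of $\mathbf H^+$ is a normal subgroup of $P_\xi$ consisting of unipotent elements, so it lies in the unipotent radical. Likewise, the kernel of the algebraic homomorphism $Z_G(\rho)\to P_\xi$ consists of unipotent elements, so it is trivial.
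\end{proof}

The other groups with two generators describe double cosets over truncated power series.

\begin{corollary}\label{cor:cosets}
Let $t_1,t_2,k\geq2$ satisfy $\frac1{t_1}+\frac1{t_2}+\frac1k>1$, suppose that $\ell(P_i)<t_i$, and put $J=\C[a]/(a^k)$. Then $P_1(J)\backslash G(J)/P_2(J)$ is finite. It is in bijection with the conjugacy classes of pairs $(g_1,g_2)$ such that $g_i$ is conjugate to $s_i$ and $(g_1g_2)^k=(g_2g_1)^k$.
\end{corollary}

\begin{proof}
The relations $\sigma_i^{t_i}=1$ and $(\sigma_1\sigma_2)^k=(\sigma_2\sigma_1)^k$ define a finite reflection group with discriminant $b^2-a^{2k}$. The ring $R/(\Delta)$ consists of the pairs of series in $\C[[a]]$ which agree modulo $a^k$. As in Lemma \ref{lem:cusp}, the $G(R)$-orbits of pairs of arcs are then the $G(J)$-orbits in $(G/P_1)(J)\times(G/P_2)(J)$.
\end{proof}

\begin{remark}
For $k=2$ these double cosets are the orbits of $P_1\cap wP_2w^{-1}$ in $\g/(\p_1+w\p_2)$, where $w$ runs over $P_1\backslash G/P_2$. If $P_1$ has abelian unipotent radical, we can take $t_1=2$ and $P_2=B$, since $t_2$ is then arbitrary. The term $w=1$ consists of the $B$-orbits in the dual of an abelian nilradical. So this basic case of the theory of \cite{Pa,GMMP} belongs to the same correspondence, with $\Gamma=G(t_2,1,2)$.
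\end{remark}

\section{Residual flats and the dimensions of the orbits}\label{sec:dim}

In this section and the next we assume that $2\leq t\leq5$ and $\ell(P)<t$. The group $\wP=P\times\C^\times$ acts on $N$ by $(g,c)\xi=c\,g\xi$, and on $\pu$ by duality. Since the $P$-orbits are finite in number, they coincide with the $\wP$-orbits. We put $\wT=T\times\C^\times$.

The homotheties of $V$ commute with $\Gamma_t$. They provide each orbit with a grading, which plays the role of the Dynkin grading of a nilpotent element.

\begin{proposition}\label{prop:grading}
Every $P$-orbit in $N$ contains a point $\xi$ for which there is a rational element $\lambda\in\ft$ with the following properties, the subscripts referring to $\lambda$.
\begin{enumerate}[\indent i)]
\item We have $\xi\in N_{-1}$, and $\wT$ contains a maximal torus of $\wP_\xi$.
\item The map $\p_j\to N_{j-1}$, $y\mapsto y\xi$, is injective for $j<0$ and surjective for $j\geq0$. For $j=0$ its kernel is the Lie algebra of a Levi subgroup of $P_\xi$.
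\item If $\eta\in\ft$ and $\eta\xi=0$, then $(\eta,\lambda)=\frac6t(\eta,\theta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Let $F$ be a frame for a pair $(p,\rho)$ attached to the orbit. For $c\in\C^\times$ let $c^*$ be the automorphism of $S$ which multiplies the linear forms by $c$. It sends $\tau$ to $c^m\tau$. Then $c^*F$ is a frame for $(c^*p,\rho)$, so $c^*F=\kappa(c)F$ with $\kappa(c)\in G(R)$. The map $c\mapsto\kappa(c)^{-1}$ is a cocycle. In a faithful representation, the homogeneous components of $c^*(F)F^{-1}$ are Laurent polynomials in $c$, so Lemma \ref{lem:linear} applies. After multiplying $F$ on the left by an element of $G(R)$, we may therefore assume that $\kappa$ is a cocharacter of $G$. Then
\begin{equation}\label{eq:homog}
c^*F=\kappa(c)F,\qquad p(c^m\tau)=\kappa(c)\,p(\tau).
\end{equation}
Translating by $G$ we arrange that $p(0)=P$. Now $\kappa$ takes values in $P$, and the tangent vector $\xi$ of $p$ is fixed by the elements $(\kappa(c)^{-1},c^m)$ of $\wP$. Translating by $P$, we may assume that $\wT$ contains a maximal torus of $\wP_\xi$ containing these elements. Then i) holds with $\lambda=-\kappa/m$.

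\smallskip
ii) Write $p=g(\tau)P$ with $g(\tau)\equiv\exp(\tau\xi)$ modulo $\tau^2$. For $y\in\g\otimes R$ let $y(\tau)$ be its restriction to the cusp, and set
\begin{align*}
M&=\{y\in\g\otimes R\mid \Ad g(\tau)^{-1}y(\tau)\in\p[[\tau]]\},\\
M_u&=\{y\in\g\otimes R\mid \Ad g(\tau)^{-1}y(\tau)\in\pu[[\tau]]\}.
\end{align*}
Let $\delta$ be the product of the equations of the $6m/t$ reflecting lines. By Lemma \ref{lem:local} i) and the $\Gamma_t$-equivariance of $F$,
\begin{equation}\label{eq:regular}
\Ad F^{-1}M\subset\g\otimes S,\qquad \Ad F^{-1}M_u\subset\g\otimes\delta S .
\end{equation}
Say that $y\in\g\otimes R$ has \emph{order} $j$ if $\Ad\kappa(c)^{-1}c^*y=c^{mj}y$ for all $c$. In this case $y(0)\in\g_j$, and $\Ad F^{-1}y$ is homogeneous of degree $mj$ by \eqref{eq:homog}. So \eqref{eq:regular} shows that a nonzero element of order $j$ satisfies
\begin{equation}\label{eq:bounds}
j\geq0\ \text{ if it lies in }M,\qquad j\geq 6/t>1\ \text{ if it lies in }M_u .
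\end{equation}
By \eqref{eq:homog} the closed submodules $M$ and $M_u$ are stable under $\Ad\kappa(c)^{-1}c^*$. Hence they contain the components of each order of their elements.

Suppose that $y_0\in\p_j$ and $y_0\xi=0$, that is, $[\xi,y_0]\in\p$. The series
\begin{equation}\label{eq:lift}
\Ad g(\tau)\big(y_0-\tau[\xi,y_0]\big)
\end{equation}
has no linear term, so it is the restriction of an element of $M$. Taking the component of order $j$, we get $y\in M$ of order $j$ with $y(0)=y_0$. By \eqref{eq:bounds}, $y_0=0$ if $j<0$.

The cokernel of $\p_j\to N_{j-1}$ is dual to the space of the $x_0\in(\pu)_{1-j}$ which annihilate $\p\xi$, that is, which satisfy $[\xi,x_0]\in\pu$. The same construction lifts $x_0$ to an element of $M_u$ of order $1-j$. By \eqref{eq:bounds}, $x_0=0$ if $j\geq0$.

If $y\in M$ has order $0$, then $\Ad F^{-1}y$ is a constant which commutes with $\rho(\Gamma_t)$. Conversely, $\Ad F$ sends such a constant to an element of $M$ of order $0$. Hence the kernel for $j=0$ is the Lie algebra of the Levi subgroup of Proposition \ref{prop:levi}.

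\smallskip
iii) Lift $\eta$ to $y\in M$ of order $0$, and consider the differential form $\omega=(y,dF\,F^{-1})$. It is $\Gamma_t$-invariant and homogeneous of degree $0$, and it is regular on $V$ away from the reflecting lines. By \eqref{eq:homog}, its contraction with the Euler vector field is $(y,\kappa)$. This is an element of $R$ of degree $0$, so it equals $-m(\eta,\lambda)$.

Along the line $z=0$ write $F=g\,\theta(z)^{-1}h$ as in Definition \ref{def:frame}, with $\bar g=g(\tau)$. Then
$$
\omega=(y,dg\,g^{-1})-(\Ad g^{-1}y,\theta)\frac{dz}z+\big(\Ad(\theta(z)g^{-1})y,\,dh\,h^{-1}\big).
$$
The first term is regular, and so is the last by Lemma \ref{lem:local} i). Thus $\omega$ has a logarithmic pole, with residue $-(\Ad g(\tau)^{-1}y(\tau),\theta)\in\C[[\tau]]$. The residue has degree $0$, so it is the constant $-(\eta,\theta)$. It follows that $\omega+(\eta,\theta)\,d\delta/\delta$ is a regular $1$-form of degree $0$ on $V$, hence zero. Contracting with the Euler field gives $m(\eta,\lambda)=\frac{6m}t(\eta,\theta)$.
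\end{proof}

For a flat $A$, let $T_A\subset\wT$ be the subtorus whose Lie algebra is spanned by $A\times\{1\}$, and let $Z_A$ be its centralizer in $\wP$. Then
\begin{equation}\label{eq:fixed}
\begin{gathered}
\pu^{T_A}=\bigoplus_{\alpha\in\Psi(A)}\g_\alpha,\qquad
N^{T_A}=\bigoplus_{\alpha\in\Psi(A)}\g_{-\alpha},\\
\dim Z_A/T_A=|\Phi_0(A)|+\codim A .
\end{gathered}
\end{equation}
By Lemma \ref{lem:standard} ii), $Z_A$ has an open orbit in each of these two spaces. We take $e_A$ and $\xi_A$ in these open orbits. Every flat is stable under translation by the centre of $\g$, so the notions of the Introduction are not affected by our change of group.

\begin{theorem}\label{thm:param}
The maps $A\mapsto Pe_A$ and $A\mapsto P\xi_A$ induce bijections from the set of $W_L$-classes of residual flats to the sets of $P$-orbits in $\pu$ and in $N$. If $A$ is residual, then
$$
\codim P\xi_A=d(A),
$$
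and $(\lambda_A,1)\in\Lie T_A$ has only negative eigenvalues on the normal space $N/\p\xi_A$.
\end{theorem}

\begin{proof}
Let $A$ be residual and let $v$ be $e_A$ or $\xi_A$. By \eqref{eq:residual} and \eqref{eq:fixed}, the identity component of the stabilizer of $v$ in $Z_A$ is $T_A$. Hence $T_A$ is a maximal torus of $\wP_v$, and the orbit of $v$ determines $T_A$ up to conjugacy in $\wP$. Two subtori of $\wT$ which are conjugate in $\wP$ are conjugate under $W_L$. So both maps are injective.

Now let $\xi$ and $\lambda$ be as in Proposition \ref{prop:grading}, and put $A=\{\mu\in\ft\mid\mu\xi=-\xi\}$. This is a flat containing $\lambda$, with direction $\mathfrak s=\{\eta\in\ft\mid\eta\xi=0\}$. By part i) of the proposition, $T_A$ is a maximal torus of $\wP_\xi$, and so $\mathfrak s$ is the Lie algebra of a maximal torus of $P_\xi$. Taking $T_A$-invariants in the surjection $\p_0\to N_{-1}$, we obtain a surjection
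$$
\p^{T_A}\longrightarrow N^{T_A}.
$$
Its kernel contains $\mathfrak s$, centralizes $\mathfrak s$, and lies in the Lie algebra of a Levi subgroup of $P_\xi$. Therefore the kernel is $\mathfrak s$. Comparing dimensions, we see that $A$ is residual and that $\xi$ lies in the open $Z_A$-orbit. This proves surjectivity for $N$. Surjectivity for $\pu$ follows, because $\pu$ and $N$ have the same finite number of orbits.

By part iii) of the proposition, $\lambda=\lambda_A$. By part ii), the normal space at $\xi$ is the sum over $j<0$ of the spaces $N_{j-1}/\p_j\xi$, on which $(\lambda,1)$ acts by $j$. Its dimension is $\sum_{j<0}(\dim N_{j-1}-\dim\p_j)=d(A)$.
\end{proof}

\begin{corollary}
If $\mathfrak n\subset\pu$ is an ideal of $\p$, then the $P$-orbits in $\mathfrak n$ correspond to the $W_L$-classes of residual flats $A$ such that $\Psi(A)$ consists of roots of $\mathfrak n$.
\end{corollary}

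\begin{remark}
Let $P=B$ in type $B_2$, with short simple root $\alpha$ and long simple root $\beta$. The residual flats are $\ft$, the four lines, and the two points where $(\alpha,\beta)$ takes the values $(1,1)$ and $(0,1)$. Thus there are seven orbits.
\end{remark}

\section{The Bruhat order of the $P$-orbits in $\pu^*$}\label{sec:order}

\begin{theorem}\label{thm:order}
Let $A$ be a residual flat. The $W_L$-invariant polynomials on $\ft$ of degree at most $d(A)$ which vanish on all residual flats $A'\notin W_LA$ with $d(A')\leq d(A)$ form a line. If $f_A$ spans this line and $A'$ is any residual flat, then $\xi_{A'}\in\overline{P\xi_A}$ if and only if $f_A|_{A'}\neq0$.
\end{theorem}

\begin{proof}
We follow the interpolation method of \cite{FR}. Write $H^*$ for $\wP$-equivariant cohomology with complex coefficients, and put $d=d(A)$. The space $H^{2d}(N)$ consists of the homogeneous $W_L$-invariant polynomials of degree $d$ on $\Lie\wT=\ft\oplus\C$. Restricting to $\ft\times\{1\}$, we identify it with the space of $W_L$-invariant polynomials of degree at most $d$ on $\ft$.

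Since $T_{A'}$ is a maximal torus of the stabilizer of $\xi_{A'}$, the ring $H^*(P\xi_{A'})$ embeds in $\C[\Lie T_{A'}]$. So a class $f\in H^{2d}(N)$ restricts to zero on $P\xi_{A'}$ if and only if $f|_{A'}=0$. By Theorem \ref{thm:param} no weight of $T_{A'}$ on the normal space is zero, hence the Euler class of the normal bundle is not a zero divisor. Adding the orbits one at a time and using the Gysin sequence, we deduce that a class on a $P$-stable open subset of $N$ is zero as soon as it restricts to zero on each orbit.

Let $U$ be the union of the orbits of codimension at most $d$. It is open, $P\xi_A$ is closed in it, and the restriction $H^{2d}(N)\to H^{2d}(U)$ is an isomorphism. By the previous paragraph, the polynomials in the statement form the kernel of
$$
H^{2d}(U)\longrightarrow H^{2d}(U\smallsetminus P\xi_A).
$$
By the Gysin sequence this kernel is spanned by the class of $\overline{P\xi_A}$, which is nonzero because it restricts to the Euler class on $P\xi_A$. Thus $f_A$ is this class, up to a scalar.

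If $\xi_{A'}\notin\overline{P\xi_A}$, then $f_A$ clearly restricts to zero on $P\xi_{A'}$. The converse is a theorem of Feh\'er and Patakfalvi \cite[Sections 3 and 4]{FP}: if the weights of a maximal torus of the stabilizer on the normal space to an orbit lie in an open half-space, then the class of every invariant subvariety containing the orbit has nonzero restriction to it. The hypothesis holds by Theorem \ref{thm:param}.
\end{proof}

\begin{remark}
Let $P=B$ in type $A_2$, with simple roots $\alpha,\beta$. The residual flats are the line $\{\alpha+\beta=1\}$, the point $A=\{\alpha=\beta=1\}$, the lines $\{\alpha=1\}$ and $\{\beta=1\}$, and $\ft$. Their values of $d$ are $0,1,2,2,3$. Here $f_A=\alpha+\beta-1$, so $\overline{B\xi_A}$ contains every orbit except the open one.
\end{remark}

\section{Parabolic subgroups of class five}\label{sec:five}

In this section $G$ is adjoint, $\ell(P)\leq5$ and $t=6$. The $\zeta$-eigenspace of $s=\theta(\zeta)$ in $\g$ is
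$$
\fv=\g(1)\oplus\g(-5),
$$
and we put $r=\dim\fv/\!\!/L$. By \cite{Vi}, $\fv$ contains a subspace of dimension $r$ consisting of commuting semisimple elements.

\begin{theorem}\label{thm:five}
We have $\md(P:\pu)=\md(P:N)=r$.
\end{theorem}

The first equality is Lemma \ref{lem:standard} i). The second is the content of Propositions \ref{prop:upper} and \ref{prop:lower}.

\subsection{The elliptic cone}
Let $\Omega\supset\C$ be algebraically closed. Put
$$
R=\Omega[[a,b]],\qquad\Delta=a^3-b^2,\qquad S=R[z]/(z^6-\Delta),
$$
and give $z,a,b$ the degrees $1,2,3$. Lemma \ref{lem:local} applies to $O=\widehat R_{(\Delta)}$ and $O'=O[z]$. We regard $\tau=b/a$ as a unit of $O$.

Let $E$ be the elliptic curve $a'^3-b'^2=1$, where $a'=a/z^2$ and $b'=b/z^3$, with origin $o$ at infinity. The ring $S$ is the completion of $\bigoplus_nH^0(E,\cO(no))$. Its punctured spectrum $U$ comes with a projection $\pi\colon U\to E$, and the prime $(z)$ lies over $o$.

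Given an arc $p=\bar gP$ with $g\in G(O)$, let $\cV(p)$ be the vector bundle on $U$ which equals $\g\otimes\cO_U$ away from $(z)$, and whose completed stalk at $(z)$ is $\Ad(g\theta(z)^{-1})(\g\otimes O')$. It is well defined by the first assertion of Lemma \ref{lem:local} ii). By Lemma \ref{lem:cusp}, its isomorphism class depends only on the orbit of the tangent vector of $p$.

The next lemma belongs to Kahn's theory of reflexive modules on elliptic singularities \cite{Kah}. We prove it by elementary modifications, in the manner of Langton \cite{La}.

\begin{lemma}\label{lem:pullback}
Every vector bundle on $U$ is the pull-back of a vector bundle on $E$.
\end{lemma}

\begin{proof}
Let $X\to\Spec S$ be the resolution obtained from the total space of $\cO(-o)$. The exceptional curve is $E$, its conormal bundle is $\cO(o)$, and $\pi$ extends to $X$. Extend the given bundle to a vector bundle $\cF$ on the regular surface $X$.

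Suppose that the Harder--Narasimhan slopes of $\cF|_E$ satisfy $\mu_{\max}-\mu_{\min}\geq1$. Let $\mathcal Q=\cF|_E/\mathcal K$ be the last quotient of the Harder--Narasimhan filtration, and replace $\cF$ by the kernel of $\cF\to\mathcal Q$. The new restriction to $E$ is an extension of $\mathcal K$ by $\mathcal Q(o)$. Hence $\mu_{\max}$ does not increase, while $\mu_{\min}$ increases strictly. The slopes have bounded denominators, so after finitely many steps $\mu_{\max}-\mu_{\min}<1$.

Put $\cG=\cF|_E$. For $n\geq1$ we have $\Hom(\cG(no),\cG)=0$, hence $H^1(E,\cG^*\otimes\cG(no))=0$ by Serre duality. So the identity of $\cG$ extends to compatible maps $\pi^*\cG\to\cF$ on all infinitesimal neighbourhoods of $E$. By the theorem on formal functions it extends to $X$, and the extension is an isomorphism because it is one along $E$.
\end{proof}

\begin{lemma}\label{lem:conical}
Every $P$-orbit in $N$ contains a point $\xi$ such that $\mu\xi=-\xi$ for some rational $\mu\in\ft$.
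\end{lemma}

\begin{proof}
It suffices to show that $\xi\in\p\xi$ for all $\xi\in N$. Indeed, the stabilizer of $\xi$ in $P\times\C^\times$ then maps onto $\C^\times$, and so does one of its cocharacters.

Take $\Omega=\C$, $g=\exp(\tau\xi)$, $p=\bar gP$ and $f=g\,\theta(z)^{-1}$. Let $\varepsilon$ be the Euler derivation of $S$, so that $\varepsilon z=z$ and $\varepsilon\tau=\tau$. It kills the functions pulled back from $E$. By Lemma \ref{lem:pullback}, $\cV(p)$ therefore admits a connection along $\varepsilon$. In other words, there is $\Xi\in\End(\g)\otimes S[1/z]$ such that
$$
\ad(f^{-1}\varepsilon f)+\Ad(f)^{-1}\,\Xi\,\Ad(f)\in\End(\g)\otimes O'.
$$
We have $f^{-1}\varepsilon f=\Ad\theta(z)(\tau\xi)-\theta$. Applying a $G$-equivariant left inverse of $\ad\colon\g\to\End(\g)$, we get $y\in\g\otimes S[1/z]$ with
$$
\Ad\theta(z)\big(\tau\xi+\Ad g^{-1}y\big)\in\g\otimes O'.
$$
This affine condition on $y$ is preserved by the Galois group of $S$ over $R$, so by averaging we may assume that $y\in\g\otimes R[1/\Delta]$. Lemma \ref{lem:local} i) now shows that $y\in\g\otimes R$ and that $\tau\xi+e^{-\tau\ad\xi}y(\tau)\in\p[[\tau]]$. Since $y(\tau)$ has no linear term, we obtain $y(0)\in\p$ and $\xi+[y(0),\xi]\in\p$.
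\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
We have $\md(P:N)\leq r$.
\end{proposition}

\begin{proof}
Let $d=\md(P:N)$. Choose a $P$-stable irreducible locally closed subvariety of $N$ with a geometric quotient of dimension $d$. As $\mu$ varies in $\ft$ there are only finitely many eigenspaces $N_{-1}$. By Lemma \ref{lem:conical}, one of them, with $\mu$ rational, contains a subvariety $Z$ which is generically \'etale over this quotient. Subscripts will refer to this $\mu$.

Let $\Omega$ be an algebraic closure of $\C(Z)$, extend scalars to $\Omega$, and let $\xi\in N_{-1}$ be the generic point of $Z$. The space $\mathcal D$ of $\C$-derivations of $\Omega$ has dimension $d$, and $\partial\mapsto\partial\xi$ embeds it in $N_{-1}/\p_0\xi$. Dually, if
$$
\mathfrak x=\{x\in(\pu)_1\mid[\xi,x]\in\pu\},
$$
then the pairing $(x,\partial\xi)$ defines a surjection $\mathfrak x\to\mathcal D^*$. We will bound its rank by turning $\xi$ into a bundle on $E$.

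Let $\g'$ be the derived subalgebra of $\bigoplus_{j\in\Z}\g_j$ and let $G'$ be its adjoint group. Then $\g'$ contains $\xi$ and $\mathfrak x$, and $\mu$ and $\theta$ define cocharacters of $G'$. The function $u=z/\tau=a'/b'$ is a local parameter at $o$. Put
$$
f=\exp(\xi/u)\,\mu(u)\,\theta(u)^{-1}\in G'(\Omega(E)),
$$
and let $\fc$ be the space of the $Y\in\g'\otimes\Omega[a',b']$ such that $\Ad f^{-1}Y$ is regular at $o$. This is the Lie algebra of the automorphism group $\mathbf C$ of the $G'$-bundle on $E$ with transition function $f$. The group $\mathbf C$ is linear algebraic.

Extend each $\partial\in\mathcal D$ to $\Omega(E)$ by letting it vanish on $\C(E)$. It preserves all the local rings of $E$. Let $\omega$ be the regular differential on $E$ which equals $du$ at $o$, and define a linear map
$$
\varphi\colon\fc\to\mathcal D^*,\qquad\varphi(Y)(\partial)=\Res_o\,(Y,\partial f\,f^{-1})\,\omega .
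$$
The invariant polynomials of $\g$ are constant on each $Y\in\fc$, since $E$ is complete. This gives a second map $\chi\colon\fc\to\g/\!\!/G$.

\smallskip
\textit{Step 1. There is a subspace $\fc'\subset\fc$ with $\varphi(\fc')=\mathcal D^*$ and $\dim\chi(\fc')\leq r$.}
For $x\in\mathfrak x$ write
$$
e^{\tau\ad\xi}\big(x-\tau[\xi,x]\big)=\sum_{k\geq0}\tau^kx_k,
$$
so that $x_k\in\g'_{1-k}$, $x_0=x$ and $x_1=0$. For $k\neq1$ choose a monomial $m_k$ in $a,b$ of degree $k$. Put $y=\sum m_kx_k$ and
$$
Y_x=z^{-1}\Ad\mu(z)\,y=\sum_{k\neq1}z^{-k}m_kx_k\in\g'\otimes\Omega[a',b'].
$$
Since $f=\mu(z)\exp(\tau\xi)\,\theta(z)^{-1}\,\theta(\tau)\mu(\tau)^{-1}$, we have
$$
\Ad f^{-1}Y_x=\Ad\big(\mu(\tau)\theta(\tau)^{-1}\big)\,z^{-1}\Ad\theta(z)\big(e^{-\tau\ad\xi}y\big).
$$
The element $e^{-\tau\ad\xi}y$ of $\g\otimes O$ reduces to $x-\tau[\xi,x]\in\pu$. By Lemma \ref{lem:local} i), $\Ad f^{-1}Y_x$ is regular at $o$ and its value there lies in $\fv$. So the elements $Y_x$ form a subspace $\fc'$ of $\fc$, and $\chi(\fc')$ lies in the image of $\fv/\!\!/L$.

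Moreover $\partial f\,f^{-1}$ is the sum of $u^{-1}\partial\xi$ and of terms of $\mu$-degree at most $-2$, while $Y_x$ is the sum of $x$ and of terms of negative $\mu$-degree. Hence $\varphi(Y_x)(\partial)=(x,\partial\xi)$, and $\varphi(\fc')=\mathcal D^*$.

\smallskip
\textit{Step 2. The map $\varphi$ vanishes on nilpotent elements.}
The argument is that of Ginzburg's theorem on the global nilpotent cone \cite{Gi}. Let $B'$ be a Borel subgroup of $G'$ defined over $\C$. If $Y\in\fc$ is nilpotent, then by the Jacobson--Morozov theorem there is $k\in G'(\Omega(E))$ such that $\Ad k^{-1}Y$ lies in the nilradical of $\Lie B'$. Consider the differential $\beta=(Y,\partial k\,k^{-1})\,\omega$. It does not change if $k$ is multiplied on the right by an element of $B'(\Omega(E))$.

As $G'/B'$ is complete, we can use this freedom to make $k$ regular at any given point $q\neq o$. So $\beta$ is regular away from $o$. In the same way we can arrange that $k=fh$ with $h$ regular at $o$, and then
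$$
\beta=(Y,\partial f\,f^{-1})\,\omega+(\Ad f^{-1}Y,\partial h\,h^{-1})\,\omega .
$$
The second term is regular at $o$. By the residue theorem, $\varphi(Y)(\partial)=\Res_o\beta=0$.

\smallskip
\textit{Step 3. Conclusion.}
Evaluation at a point of $E$ is a homomorphism of algebraic groups $\mathbf C\to G'$, so it respects Jordan decompositions. The subalgebra $[\fc,\fc]$ lies in the span of the nilpotent elements, so by Step 2 the map $\varphi$ is invariant under $\mathbf C^\circ$. Let $\mathfrak a$ be the Lie algebra of a maximal torus of $\mathbf C$. Conjugating the semisimple part of $Y\in\fc$ into $\mathfrak a$, we find $Y'\in\mathfrak a$ with $\varphi(Y')=\varphi(Y)$ and $\chi(Y')=\chi(Y)$.

An element of $\mathfrak a$ which vanishes at one point of $E$ is both nilpotent and semisimple at every point, so it is zero. Thus $\mathfrak a$ embeds in a Cartan subalgebra of $\g$, and $\chi|_{\mathfrak a}$ has finite fibres. Therefore $\varphi$ takes finitely many values on each fibre of $\chi$, and Step 1 gives
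$$
d=\dim\varphi(\fc')\leq\dim\chi(\fc')\leq r .
$$
This proves the proposition.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
We have $\md(P:N)\geq r$.
\end{proposition}

\begin{proof}
We may assume that $r>0$. We construct an orbit whose field of definition has transcendence degree at least $r$.

Choose a subspace of $\fv$ of dimension $r$ consisting of commuting semisimple elements, and let $Q\subset G$ be the smallest torus whose Lie algebra contains it. Then $s$ normalizes $Q$, and the eigenvalue $\zeta$ has multiplicity at least $r$ on $\Lie Q$. The same holds for $\zeta^{-1}$, because $s$ preserves the lattice of cocharacters. So there are cocharacters $\nu_1,\dots,\nu_r$ of $Q$ for which the vectors $\sum_{k=0}^5\zeta^k s^k\nu_i$ are linearly independent.

Let $\iota$ be the automorphism $(a',b')\mapsto(\zeta^{-2}a',\zeta^{-3}b')$ of $E$. It acts by $\zeta$ on the tangent space at $o$. For each weight $\alpha$ of $Q$ in $\g$, define a homomorphism
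$$
\phi_\alpha\colon E^r\to E,\qquad
\phi_\alpha(q_1,\dots,q_r)=\sum_{i,k}\langle\alpha,s^k\nu_i\rangle\,\iota^k(q_i).
$$
These weights span the dual of $\Lie Q$. Hence the product of the $\phi_\alpha$ has injective differential, and so it has finite kernel.

Let $\Omega$ be an algebraic closure of $\C(E^r)$, and let $q=(q_1,\dots,q_r)$ be the generic point, with $q_i=(a_i,b_i)$. The elements $l_i=b_i^2a^3-a_i^3b^2$ define distinct primes of $R$, different from $(\Delta)$. The curve $l_i=0$ is parametrized by $a=a_iw^2$, $b=b_iw^3$, and on it $\Delta=w^6$. By Hensel's lemma, $w$ lifts to a sixth root $w_i$ of $\Delta$ in $\widehat R_{(l_i)}$. Thus $(l_i)$ splits into six primes $\mathfrak q_{ik}$ of $S$. At $\mathfrak q_{ik}$ we have $z=\zeta^kw_i$, and $\pi(\mathfrak q_{ik})=\iota^k(q_i)$.

By Lemma \ref{lem:glue} there is $h\in G(R[1/l_1\cdots l_r])$ such that
$$
h\in\theta(w_i)^{-1}\nu_i(l_i)\,G(\widehat R_{(l_i)})\qquad\text{for all }i .
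$$
In particular $h\in G(O)$, and we consider the arc $p=\bar h^{-1}P$. The map $\Ad(\theta(z)h)$ carries $\cV(p)$ to a bundle which equals $\g\otimes\cO_U$ except at the primes $\mathfrak q_{ik}$. There its completed stalk is the image of the standard one under $\Ad(s^k\nu_i(l_i)s^{-k})$. Therefore
\begin{equation}\label{eq:split}
\cV(p)\simeq\bigoplus_\alpha\g^\alpha\otimes\pi^*\cL_\alpha,\qquad
\cL_\alpha=\cO_E\Big(-\sum_{i,k}\langle\alpha,s^k\nu_i\rangle\,[\iota^k(q_i)]\Big),
\end{equation}
where the $\g^\alpha$ are the weight spaces of $Q$.

Let $d=\md(P:N)$. There are finitely many subvarieties of $N$ of dimension at most $d$ whose union meets every orbit, and this remains true over $\Omega$. So the tangent vector of $p$ is conjugate to a vector defined over an algebraically closed subfield $\Omega_0\subset\Omega$ of transcendence degree at most $d$ over $\C$. By Lemma \ref{lem:pullback} over $\Omega_0$, we have $\cV(p)\simeq\pi^*\cG$ for a bundle $\cG$ on $E$ defined over $\Omega_0$.

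By \eqref{eq:split}, the identity of $\pi^*\cL_\alpha$ factors through $\pi^*\cG$. The two maps involved have homogeneous components $v_n\colon\cL_\alpha\to\cG(no)$ and $v'_n\colon\cG\to\cL_\alpha(no)$, which vanish for $n\ll0$, and $\sum_nv'_{-n}v_n=1$. Some term is a nonzero scalar, so some $\cL_\alpha(-no)$ is a direct summand of $\cG$ over $\Omega$. Indecomposable bundles over $\Omega_0$ remain indecomposable over $\Omega$. By the Krull--Schmidt theorem, $\cL_\alpha$ is thus defined over $\Omega_0$, that is, $\phi_\alpha(q)\in E(\Omega_0)$. As this holds for all $\alpha$, we get $q\in E^r(\Omega_0)$, and $r\leq d$.
\end{proof}

\subsection{Further developments}
Two questions remain open.

First, our dimension formula and our description of the closure order concern $\pu^*$. In $\pu$ we obtain the parametrization and the base points $e_A$, but not the geometry of the orbits. The proof of Theorem \ref{thm:order} would carry over if the weights of $T_A$ on $\pu/[\p,e_A]$ always lay in an open half-space. We do not know whether they do.

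Second, Lemma \ref{lem:standard} ii) and \eqref{eq:fixed} give, for an arbitrary parabolic subgroup,
$$
\md(P:\pu)\ \geq\ \max_A\big(|\Psi(A)|-|\Phi_0(A)|-\codim A\big),
$$
where $A$ runs over all flats. It is natural to ask whether equality always holds. Lemma \ref{lem:cusp} is valid for every $P$, but for $\ell(P)\geq6$ the cover $z^t=a^3-b^2$ is a cone over a hyperbolic orbifold, and the vanishing used in Lemma \ref{lem:pullback} is no longer available.

\begin{thebibliography}{GMMP}

\bibitem[Ar]{Ar} M.~Artin, \emph{Two dimensional orders of finite representation type}, Manuscripta Math. \textbf{58} (1987), 445--471.

\bibitem[Au]{Au} M.~Auslander, \emph{Rational singularities and almost split sequences}, Trans. Amer. Math. Soc. \textbf{293} (1986), 511--531.

\bibitem[BC]{BC} P.~Bala, R.W.~Carter, \emph{Classes of unipotent elements in simple algebraic groups I}, Math. Proc. Cambridge Philos. Soc. \textbf{79} (1976), 401--425.

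\bibitem[BS]{BS} V.~Balaji, C.S.~Seshadri, \emph{Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface}, J. Algebraic Geom. \textbf{24} (2015), 1--49.

\bibitem[BL]{BL} A.~Beauville, Y.~Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris S\'er. I \textbf{320} (1995), 335--340.

\bibitem[BH]{BH} T.~Br\"ustle, L.~Hille, \emph{Finite, tame, and wild actions of parabolic subgroups in $\mathrm{GL}(V)$ on certain unipotent subgroups}, J. Algebra \textbf{226} (2000), 347--360.

\bibitem[BHRZ]{BHRZ} T.~Br\"ustle, L.~Hille, G.~R\"ohrle, G.~Zwara, \emph{The Bruhat--Chevalley order of parabolic group actions in general linear groups and degeneration for $\Delta$-filtered modules}, Adv. Math. \textbf{148} (1999), 203--242.

\bibitem[CI]{CI} D.~Chan, C.~Ingalls, \emph{Low dimensional orders of finite representation type}, arXiv:1805.09356.

\bibitem[CS]{CS} J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, \emph{Fibr\'es quadratiques et composantes connexes r\'eelles}, Math. Ann. \textbf{244} (1979), 105--134.

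\bibitem[Co]{Co} H.S.M.~Coxeter, \emph{Regular complex polytopes}, Cambridge University Press, 1974.

\bibitem[FP]{FP} L.M.~Feh\'er, Zs.~Patakfalvi, \emph{The incidence class and the hierarchy of orbits}, arXiv:0705.3834.

\bibitem[FR]{FR} L.M.~Feh\'er, R.~Rim\'anyi, \emph{Calculation of Thom polynomials and other cohomological obstructions for group actions}, in: Real and complex singularities, Contemp. Math. \textbf{354} (2004), 69--93.

\bibitem[GMMP]{GMMP} J.~Gandini, A.~Maffei, P.~M\"oseneder Frajria, P.~Papi, \emph{The Bruhat order on abelian ideals of Borel subalgebras}, Trans. Amer. Math. Soc. \textbf{373} (2020).

\bibitem[Gi]{Gi} V.~Ginzburg, \emph{The global nilpotent variety is Lagrangian}, Duke Math. J. \textbf{109} (2001), 511--519.

\bibitem[GHR]{GHR} S.M.~Goodwin, L.~Hille, G.~R\"ohrle, \emph{Orbits of parabolic subgroups on metabelian ideals}, arXiv:0711.3711.

\bibitem[HO]{HO} G.J.~Heckman, E.M.~Opdam, \emph{Yang's system of particles and Hecke algebras}, Ann. of Math. \textbf{145} (1997), 139--173.

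\bibitem[He]{He} J.~Herzog, \emph{Ringe mit nur endlich vielen Isomorphieklassen von maximalen, unzerlegbaren Cohen--Macaulay-Moduln}, Math. Ann. \textbf{233} (1978), 21--34.

\bibitem[HR]{HR} L.~Hille, G.~R\"ohrle, \emph{A classification of parabolic subgroups of classical groups with a finite number of orbits on the unipotent radical}, Transform. Groups \textbf{4} (1999), 35--52.

\bibitem[JR]{JR} U.~J\"urgens, G.~R\"ohrle, \emph{MOP---algorithmic modality analysis for parabolic group actions}, Experiment. Math. \textbf{11} (2002), 57--67.

\bibitem[Kah]{Kah} C.P.~Kahn, \emph{Reflexive modules on minimally elliptic singularities}, Math. Ann. \textbf{285} (1989), 141--160.

\bibitem[Kas]{Kas} V.V.~Kashin, \emph{Orbits of adjoint and coadjoint actions of Borel subgroups of semisimple algebraic groups} (Russian), in: Problems in group theory and homological algebra, Yaroslavl', 1990.

\bibitem[KLM]{KLM} D.~Kussin, H.~Lenzing, H.~Meltzer, \emph{Nilpotent operators and weighted projective lines}, arXiv:1002.3797.

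\bibitem[La]{La} S.G.~Langton, \emph{Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. \textbf{101} (1975), 88--110.

\bibitem[Pa]{Pa} D.I.~Panyushev, \emph{On the orbits of a Borel subgroup in abelian ideals}, Transform. Groups \textbf{22} (2017), 503--524.

\bibitem[OS]{OS} P.~Orlik, L.~Solomon, \emph{Discriminants in the invariant theory of reflection groups}, Nagoya Math. J. \textbf{109} (1988), 23--45.

\bibitem[PR]{PR} V.L.~Popov, G.~R\"ohrle, \emph{On the number of orbits of a parabolic subgroup on its unipotent radical}, in: Algebraic groups and Lie groups, Cambridge University Press, 1997, 297--320.

\bibitem[Py]{Py} V.S.~Pyasetskii, \emph{Linear Lie groups acting with finitely many orbits}, Funct. Anal. Appl. \textbf{9} (1975), 351--353.

\bibitem[RRS]{RRS} R.~Richardson, G.~R\"ohrle, R.~Steinberg, \emph{Parabolic subgroups with abelian unipotent radical}, Invent. Math. \textbf{110} (1992), 649--671.

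\bibitem[Vi]{Vi} E.B.~Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR-Izv. \textbf{10} (1976), 463--495.

\end{thebibliography}

\end{document}
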